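\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A three-term test function for the numerical range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that the numerical range of a Hilbert space operator is a
complete $(1{+}\sqrt2)$-spectral set. It rests on one inequality, obtained by
testing the accretivity of the Cauchy kernel on a sum of three vectors. For
scalar functions, taking an infimum finishes the proof and gives the constant
$2$. For matrix-valued functions we add an average over chords, which replaces
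the boundary theory of the double layer potential.
\end{abstract}

\paragraph{Mathematics subject classification\,:} 47A25 ; 47A12

\noindent{\bf Keywords\,:} numerical range, spectral set, Cauchy kernel

\section{Introduction}

Throughout, $\Omega\subset\C$ is a bounded convex domain with $C^1$ boundary,
and $A$ is a bounded operator on a complex Hilbert space $H$ whose numerical
range
$$
W(A)=\{\,\langle Aw,w\rangle : w\in H,\ \|w\|=1\,\}
$$
has its closure in $\Omega$. We write $\A(\Omega)$ for the algebra of functions
holomorphic in $\Omega$ and continuous on $\overline\Omega$, with the maximum
norm $\|\cdot\|_\infty$, and $\A_m(\Omega)$ for its analogue with values in the
$m\times m$ matrices. Delyon and Delyon \cite{DD} discovered that $\|f(A)\|$ is
at most $\|f\|_\infty$ times a constant depending only on $\Omega$. Crouzeix
conjectured that the constant $2$ always works \cite{C04}, and proved that
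$11.08$ does \cite{C07}. Crouzeix and Palencia \cite{CP} reached $1{+}\sqrt2$,
and pointed out that their argument extends to matrix-valued functions (the
\emph{complete} version).

Their proof has three steps. With $g$ the Cauchy transform of $\bar f$, they
bound $g$ through the jump formula and Neumann's continuity theorem for the
double layer potential. They then bound the operator $f(A)+g(A)^*$, and conclude
by a bootstrap on the best constant. Ransford and Schwenninger \cite{RS}
shortened the last step. In 2026, Jin \cite{Jin} and Lorist and Schwenninger
\cite{LS} obtained the constant $2$ for scalar functions. The argument of
\cite{LS}, written without dilations in \cite{CG}, needs no sharp bound on $g$.
It derives a recursion between quantities attached to the powers $f^n$, sums it,
and compares the result with a second estimate involving the same error vector.
The complete bound $2$ is due to OpenAI \cite{OA1,OA2}, and uses the exterior
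conformal map of $\Omega$ and its Faber polynomials; see \cite{PT} for an account
and extensions.

Our purpose is to reprove the theorem of \cite{CP} with fewer tools. We show
(Theorem~\ref{main}) that
\begin{align}
\|f(A)\|&\le 2\,\|f\|_\infty, && f\in\A(\Omega),\label{scalar}\\
\|F(A)\|&\le (1{+}\sqrt2)\,\|F\|_\infty, && F\in\A_m(\Omega),\ m\ge1.\label{complete}
\end{align}
Both come from integrating a single nonnegative function over $\partial\Omega$.
For \eqref{scalar}, we evaluate the accretive Cauchy kernel on
$$
x-\overline{f(\sigma)}\,y+h(\sigma)\,h(A)^*x ,
$$
where $x,y$ are singular vectors of $f(A)$, and take an infimum over $h$. There
is no boundary limit, dilation, Cauchy--Schwarz step, recursion or bootstrap. For
\eqref{complete}, we take $h=0$ and bound the Cauchy transform by writing it as
an average over chords.

The closest earlier work is \cite{LS}. The vectors $x-\bar fy$ and $h(A)^*x$
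(with $h=f^n$), and the use made of commutativity, come from there. Our
contribution is to add these vectors into one test function, and to replace the
recursion by an infimum. The positivity of the kernel goes back to \cite{DD}. In
the complete version the simplification is more modest: we keep the statement of
the Cauchy transform lemma of \cite{CP} and the product $FGF$ of \cite{RS}, and
dispense only with the potential theory behind the former and with the bound on
$F(A)+G(A)^*$. We do not recover the complete constant $2$. The comparisons made
here are with the proofs in \cite{CP,RS,LS,CG} and with the account of
\cite{OA1} in \cite{PT}; we have not compared our argument with the proofs for
matrices of order three in \cite{ACV,Looi}.

Section~\ref{AL} contains two lemmata, and Section~\ref{MR} deduces the theorem
from them. A reader interested only in scalar functions may skip
Lemma~\ref{chords}.

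\section{Auxiliary lemmata}\label{AL}

The curve $\partial\Omega$ is oriented counterclockwise. We denote by $ds$ its
arclength and by $\nu=\nu(\sigma)$ its outward unit normal, so that
$d\sigma=i\nu\,ds$. Matrices carry the operator norm, and $F^*$ is the function
$z\mapsto F(z)^*$.

The first lemma is due to Crouzeix and Palencia \cite{CP}. Reading the double
layer potential as an average over directions is classical (see \cite{MMOR}). We
pair opposite directions, which makes the jump formula unnecessary.

\begin{lemma}\label{chords}
For $F\in\A_m(\Omega)$, the holomorphic function
$$
G(z)=\frac1{2\pi i}\int_{\partial\Omega}F(\sigma)^*\,\frac{d\sigma}{\sigma-z},
\qquad z\in\Omega,
$$
extends to an element of $\A_m(\Omega)$, and $\|G\|_\infty\le\|F\|_\infty$.
\end{lemma}

\begin{proof}
By Cauchy's formula,
$F(z)+G(z)^*=\frac1\pi\int_{\partial\Omega}F(\sigma)\Im\frac{d\sigma}{\sigma-z}$.
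Since $\Omega$ is convex, we may take $\theta=\arg(\sigma-z)$ as the variable of
integration. Grouping $\theta$ with $\theta+\pi$ gives
\begin{equation}\label{chord}
G(z)^*=\frac1\pi\int_0^\pi\big(F(\sigma_+)+F(\sigma_-)-F(z)\big)\,d\theta,
\end{equation}
where $\sigma_\pm$ are the ends of the chord cut by $\Omega$ on the line
$z+\R e^{i\theta}$. These ends depend continuously on the line as long as it
meets $\Omega$. For $z\in\overline\Omega$, every line through $z$ does so, except
the tangent when $z\in\partial\Omega$. By dominated convergence, the right side
of \eqref{chord} is therefore continuous on $\overline\Omega$. If
$z\in\partial\Omega$, one end of the chord is $z$ itself, and the integrand
reduces to the value of $F$ at the other end. Hence $\|G\|\le\|F\|_\infty$ on
$\partial\Omega$, and in $\Omega$ by the maximum principle.
\end{proof}

We turn to the operator $A$; inner products are linear in the first variable. The
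spectrum of $A$ lies in $\overline{W(A)}\subset\Omega$, so the Cauchy kernel
$$
R(\sigma)=\frac{\nu}{2\pi}\,(\sigma-A)^{-1},\qquad\sigma\in\partial\Omega,
$$
is continuous. It is also accretive. Indeed, if $u=(\sigma-A)w$ with $\|w\|=1$,
then
\begin{equation}\label{accretive}
\Re\langle R(\sigma)u,u\rangle
=\frac1{2\pi}\Re\big(\bar\nu\,(\sigma-\langle Aw,w\rangle)\big)\ge0,
\end{equation}
because the convex set $\Omega$ lies on the inner side of its tangent at $\sigma$.

On $H^m=\C^m\otimes H$, matrices act on the first factor and functions of $A$ on
the second. The two actions commute, and $R(\sigma)$ remains accretive. For a
continuous function $\Phi$ on $\partial\Omega$, scalar or matrix-valued, we put
$$
C(\Phi)=\int_{\partial\Omega}\Phi(\sigma)R(\sigma)\,ds .
$$
Then $\|C(\Phi)\|\le M\max\|\Phi\|$, with
$M=\int_{\partial\Omega}\|R(\sigma)\|\,ds$. For $F\in\A_m(\Omega)$, Cauchy's
formula gives $C(F)=F(A)$, the operator with entries $F_{ij}(A)$. In particular
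$C(1)=I$, and $C$ is multiplicative on $\A_m(\Omega)$. With $G$ as in
Lemma~\ref{chords}, we also have $C(F^*)=G(A)$, by applying the holomorphic
functional calculus in $z$ under the integral that defines $G$.

\begin{lemma}\label{test}
Let $F\in\A_m(\Omega)$ and $h\in\A(\Omega)$ have norms at most $1$. Suppose that
$\kappa>0$ and that $x,y\in H^m$ are unit vectors with $F(A)x=\kappa y$ and
$F(A)^*y=\kappa x$. Then, with $v=h(A)^*x$,
\begin{equation}\label{key}
(\kappa-2)(1+\|v\|^2)\le
\Re\Big(\langle C(\bar h)x,v\rangle-\langle C(F^*)y,x\rangle
-\langle C(\bar hF^*)y,v\rangle\Big).
\end{equation}
\end{lemma}

\begin{proof}
Put $u(\sigma)=x-F(\sigma)^*y+h(\sigma)v$. By \eqref{accretive},
$$
0\le\Re\int_{\partial\Omega}\langle Ru,u\rangle\,ds ,
$$
and we expand the right side into nine terms.

With $D=(I-FF^*)^{1/2}$, we have
$$
\Re\langle Ry,y\rangle-\Re\langle RF^*y,F^*y\rangle=\Re\langle RDy,Dy\rangle\ge0,
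$$
and likewise $\Re\langle Rhv,hv\rangle\le\Re\langle Rv,v\rangle$. Since $C(1)=I$,
the three diagonal terms contribute at most $2+\|v\|^2$.

Three of the cross terms have a holomorphic coefficient, and Cauchy's formula
evaluates them:
\begin{align*}
-\int_{\partial\Omega}\langle Rx,F^*y\rangle\,ds
  &=-\langle F(A)x,y\rangle=-\kappa,\\
\int_{\partial\Omega}\langle Rhv,x\rangle\,ds
  &=\langle h(A)v,x\rangle=\|v\|^2,\\
-\int_{\partial\Omega}\langle Rhv,F^*y\rangle\,ds
  &=-\langle h(A)v,F(A)^*y\rangle=-\kappa\|v\|^2 .
\end{align*}
These six terms thus contribute at most $(2-\kappa)(1+\|v\|^2)$. The remaining
three form the right side of \eqref{key}.
\end{proof}

\section{Main result}\label{MR}

\begin{theorem}\label{main}
If $\overline{W(A)}\subset\Omega$, then the estimates \eqref{scalar} and
\eqref{complete} hold.
\end{theorem}

\begin{proof}
We make the usual reduction to $\dim H<\infty$. Polynomials are dense in
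$\A_m(\Omega)$ by Mergelyan's theorem, and $F\mapsto F(A)$ is continuous, so it
suffices to bound $\|F(A)w\|$ for a polynomial $F$, of degree $n$ say, and
$w=(w_1,\dots,w_m)\in H^m$. The compression $A_0$ of $A$ to the span of the
vectors $A^kw_j$, $0\le k\le n$, satisfies $W(A_0)\subset W(A)$ and
$F(A_0)w=F(A)w$.

So let $\dim H<\infty$. Whenever $\|F\|_\infty\le1$ and $\kappa=\|F(A)\|>0$, the
singular value decomposition of $F(A)$ provides vectors $x,y$ as in
Lemma~\ref{test}.

\medskip\noindent
\emph{Scalar functions.} Suppose that $\|f\|_\infty\le1$ and
$\kappa=\|f(A)\|>2$, and take $x,y$ as above. For $h$ in the closed unit ball of
$\A(\Omega)$, set
$$
\Theta(h)=\Re\langle C(\bar h)h(A)x,x\rangle,
\qquad\text{and let}\quad \beta=\inf_h\Theta(h).
$$
Since $|\Theta|\le M^2$ and $\Theta(0)=0$, we have $-\infty<\beta\le0$. The
operators $C(\varphi)$, for scalar $\varphi$, commute with each other, and
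$y=f(A)x/\kappa$. Therefore \eqref{key} gives
\begin{equation}\label{theta}
\kappa-2\le\Theta(h)-\frac{\Theta(f)+\Theta(fh)}{\kappa}
\le\Theta(h)-\frac{2\beta}{\kappa}.
\end{equation}
Taking the infimum over $h$, we obtain $0<\kappa-2\le(1-2/\kappa)\beta\le0$. This
contradiction proves \eqref{scalar}.

\medskip\noindent
\emph{Matrix-valued functions.} Let $K$ be the supremum of $\|F(A)\|$ over the
closed unit ball of $\A_m(\Omega)$, so that $1\le K\le M$. For $F$ in this ball
with $\kappa=\|F(A)\|>0$, inequality \eqref{key} with $h=0$ gives
$$
\kappa^2(\kappa-2)\le-\kappa^2\Re\langle G(A)y,x\rangle
=-\Re\langle (FGF)(A)x,y\rangle\le K,
$$
because $\|FGF\|_\infty\le1$ by Lemma~\ref{chords}. Letting $\kappa$ tend to $K$,
we get $K(K-2)\le1$, that is, $K\le1{+}\sqrt2$.
\end{proof}

\begin{corollary}
For every bounded operator $A$, the set $\overline{W(A)}$ is a $2$-spectral set
and a complete $(1{+}\sqrt2)$-spectral set.
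\end{corollary}

\begin{proof}
The set $\overline{W(A)}$ is compact and convex, so its open
$\varepsilon$-neighborhood $\Omega_\varepsilon$ is convex with $C^1$ boundary. A
rational function $F$ with poles off $\overline{W(A)}$ belongs to
$\A_m(\Omega_\varepsilon)$ for small $\varepsilon$. Apply Theorem~\ref{main} and
let $\varepsilon\to0$.
\end{proof}

\begin{remark}
The numbers $\Theta(f^n)$ are the quantities $m_n$ of \cite{LS}. The infimum
takes the place of their recursion because $\Theta$ occurs in \eqref{theta} once
with weight $1$ and twice with weight $-1/\kappa$: the total weight is positive
exactly when $\kappa>2$. The threshold is sharp, as is well known from
$f(z)=z$ and $A=\left(\begin{smallmatrix}0&2\\0&0\end{smallmatrix}\right)$, whose
numerical range is the closed unit disk.
\end{remark}

\begin{remark}
The proof of \eqref{scalar} uses only that $R(\sigma)$ is an integrable family of
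commuting accretive operators which reproduces the functional calculus. It does
not extend to matrix-valued functions, because $F(A)$ need not commute with
$C(F^*)$; the same obstruction is noted in \cite{LS}. This is why
Lemma~\ref{chords} is still needed for \eqref{complete}.
\end{remark}

\end{document}
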